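\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\NN}{\mathcal N}
\newcommand{\bP}{{\bf P}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of clusters of vortex helices]{A short construction of clusters of vortex helices in the $3$d Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guerra and Musso on clusters of collapsing vortex helices in an ideal fluid. One gradient estimate and Schauder's theorem take the place of the gluing method. The cluster need not be symmetric, and the vorticity is $C^\infty$ with compactly supported cross-section.
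\end{abstract}

\maketitle

\section{Introduction}

The velocity ${\bf u}$ and the vorticity $\vec\omega$ of an ideal incompressible fluid filling $\R^3$ obey the Euler equations
\begin{equation}\label{euler}
\vec\omega_t+({\bf u}\cdot\nabla)\vec\omega=(\vec\omega\cdot\nabla){\bf u},\qquad \curl{\bf u}=\vec\omega,\qquad \dive{\bf u}=0 .
\end{equation}
According to a formal computation of Da Rios \cite{darios}, a vortex tube of thickness $\ve$ moves along its binormal, with speed proportional to its curvature and to $|\log\ve|$. Jerrard and Seis \cite{js} justified this law for solutions that are known to stay concentrated. Such solutions were built by Fraenkel \cite{fraenkel} around a circle, and by D\'avila, del Pino, Musso and Wei \cite{ddmw} around a helix. Guerra and Musso \cite{gm} then found \emph{clusters}: $N$ helices at mutual distance of order $|\log\ve|^{-1}$, which rotate together and merge as $\ve\to0$. Our aim is a simple proof of their theorem.

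\medskip
Fix $h>0$, $r_0>0$ and non-zero real numbers $\kappa_1,\dots,\kappa_N$ with $\sum_i\kappa_i\ne0$. Set
\[
k_0=\frac h{\sqrt{h^2+r_0^2}},\qquad A=\begin{pmatrix}k_0&0\\0&1\end{pmatrix},\qquad
\alpha=\frac{2}{h^2+r_0^2}\,\frac{\sum_i\kappa_i^2}{\sum_i\kappa_i},\qquad \Omega=\frac{\alpha}{8\pi k_0}.
\]
Let $R_\theta$ be the rotation of the plane by the angle $\theta$. A base point $P_i\in\R^2$ determines the rotating helix
\begin{equation}\label{helix}
\Gamma_i(\tau)=\{(R_{\theta-\Omega\tau}P_i,\ h\theta)\ :\ \theta\in\R\}.
\end{equation}
We write $\delta_{\Gamma_i(\tau)}$ for its arclength measure and ${\bf t}_{\Gamma_i(\tau)}$ for its upward unit tangent. The shape of a cluster is described by distinct points $\bP_1,\dots,\bP_N\in\R^2$ which solve the balancing equations
\begin{equation}\label{balance}
\sum_{j\ne i}\kappa_j\frac{\bP_i-\bP_j}{|\bP_i-\bP_j|^2}
=\Big(\kappa_i\frac{hr_0}{2(h^2+r_0^2)^{3/2}}-\alpha\frac{hr_0}{4\sqrt{h^2+r_0^2}},\ 0\Big),\qquad i=1,\dots,N.
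\end{equation}
As in \cite{gm}, a solution is \emph{non-degenerate} if the kernel of the linearized system consists only of the common translations $(v,\dots,v)$, $v\in\R^2$.

\begin{theorem}\label{main}
Let $(\bP_1^0,\dots,\bP_N^0)$ be a non-degenerate solution of \eqref{balance}. There is $C>0$ such that for every small $\ve>0$ there exist points
\begin{equation}\label{points}
P_i=(r_0,0)+\frac{A\bP_i^0+{\bf Q}_i}{|\log\ve|},\qquad |{\bf Q}_i|\le C\,\frac{\log|\log\ve|}{|\log\ve|},
\end{equation}
and a solution $\vec\omega_\ve\in C^\infty(\R^3\times\R)$ of \eqref{euler}, with bounded velocity, such that for all $\tau\in\R$
\begin{equation}\label{conv}
\vec\omega_\ve(\cdot,\tau|\log\ve|^{-1})-\sum_{i=1}^N\kappa_i\,\delta_{\Gamma_i(\tau)}{\bf t}_{\Gamma_i(\tau)}\rightharpoonup0\quad\mbox{as}\quad\ve\to0
\end{equation}
in the sense of measures. Moreover, $\vec\omega_\ve(\cdot,\tau|\log\ve|^{-1})$ vanishes outside the $N$ disjoint tubes of radius $C\ve$ around the helices $\Gamma_i(\tau)$, and the $i$-th tube has circulation $\kappa_i+O(\log|\log\ve|/|\log\ve|)$.
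\end{theorem}

This contains Theorem 1 of \cite{gm}. The reflection symmetry of the configuration assumed there is not needed, and the shift $s^*$ of the radius $r_0$ allowed there can be taken to be zero. Three points of normalization should be kept in mind when comparing the statements.
\begin{itemize}
\item The helices share one angular speed, as they do in the solution built in \cite{gm}. In the parametrization used there, \eqref{helix} means $\sigma_i+\beta_i/h=\Omega\sqrt{h^2+|P_i|^2}$.
\item The invariance $\vec\omega\mapsto c\,\vec\omega(x,ct)$ multiplies the circulations and the angular speed by any $c\neq0$. The choice $c=8\pi k_0$ gives the speed $\alpha$ used in the proof in \cite{gm}.
\item The factor $h$ in $A$ is missing from the introduction of the arXiv version of \cite{gm}. It is present in the change of variables of that paper, and in \cite{amy}. The limit \eqref{conv} holds with either convention.
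\end{itemize}

\medskip
We work with helical flows without swirl \cite{dutrifoy,et}. Write $\ell=|\log\ve|$, $\nabla^\perp=(\pp_2,-\pp_1)$ and, in polar coordinates of $\R^2$,
\[
L=\dive(K\nabla\,\cdot\,)=\frac1r\pp_r\big(rk^2\pp_r\big)+\frac1{r^2}\pp_\theta^2,\qquad
K=I-\frac{x\otimes x}{h^2+|x|^2},\qquad k=\frac h{\sqrt{h^2+r^2}} .
\]
If smooth functions $W,\Psi$ satisfy
\begin{equation}\label{2d}
-L\Psi=W,\qquad \nabla^\perp\Big(\Psi-\frac{\mu}{2}\,\ell\,|x|^2\Big)\cdot\nabla W=0\qquad\mbox{in }\R^2
\end{equation}
for a constant $\mu$, then
\begin{equation}\label{lift}
\vec\omega(x,t)=\frac1h\,W\big(R_{\mu\ell t-x_3/h}(x_1,x_2)\big)\,\xi(x),\qquad \xi=(-x_2,x_1,h),
\end{equation}
solves \eqref{euler}. This known fact is checked in the Appendix. So we need a solution of \eqref{2d} in which $W$ consists of $N$ small cores.

\medskip
In \cite{gm} this is done by inner--outer gluing around Liouville bubbles. The closest later work is by Averkiou, Musso and Yu \cite{amy}. They adapt the gluing scheme to the non-linearity $s_+^\gamma$ and obtain, for symmetric configurations, classical solutions with compactly supported cross-section; see \cite{am} for one helix. Cao and Wan \cite{cw} construct clusters of one sign in a cylinder by a variational reduction. Non-degenerate solutions of \eqref{balance} with $\kappa_i=\pm1$ come from the work of Ao, Huang, Liu and Wei \cite{ahlw}, and the same system governs clusters of vortex rings \cite{alw}.

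Our proof is shorter for two reasons. First, the unknowns live only on the cores, and we subtract from the potential of each core its first order Taylor polynomial at the centre. The limit problem then has an invertible linearization on $C(B)$, where $B$ is a fixed disc. No weighted norms, projections or scaling parameters are needed. Second, the equation for the positions becomes the requirement that each centre be a stagnation point in the rotating frame. It is read off from the same gradient estimate that controls the shape of the cores, so the radial profile never has to be improved.

Several ingredients are borrowed. The isothermal coordinates and the form of the Green's function in \S\ref{sec2} are due, in bounded domains, to Donati, Lacave and Miot \cite{dlm}. The analysis by Fourier modes in Lemma \ref{kernel} is standard; compare \cite{ddmw}. Small planar cores were obtained from the implicit function theorem in \cite{hm,lwz}, and Schauder's theorem is used to build smooth vortex rings in \cite{rs}. Recovering a missing equation from a conservation law is a classical device; see \cite{hw} for vortex patches. We prove all that we use, apart from textbook functional analysis and interior elliptic regularity \cite{gt}.

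\medskip
In \S\ref{sec2} we invert $L$, and in \S\ref{sec3} we choose the profile of the cores. The main estimate is in \S\ref{sec4}. The fixed point argument of \S\ref{sec5} leaves one scalar equation, which is shown in \S\ref{sec6} to hold automatically. The Appendix contains the proof of Lemma \ref{kernel} and the verification of \eqref{lift}.

\section{Finding the stream function}\label{sec2}

Fix a smooth radial function $\rho\ge0$ on $\R^2$ which is a positive constant near the origin, vanishes outside the unit disc and has $\int\rho=2\pi$. Put
\[
Z(s)=\frac1s\int_0^s\rho(t)\,t\,dt,\qquad \NN[g](y)=\frac1{2\pi}\int_{\R^2}\log\frac1{|y-y'|}\,g(y')\,dy' .
\]
Then $Z>0$ on $(0,\infty)$, $Z(s)=\rho(0)s/2$ near $0$, and $Z(s)=1/s$ for $s\ge1$.

\subsection{Isothermal coordinates}
Let $r(z_1)$ solve $r'=rk(r)/r_0$, $r(0)=r_0$, and set
\[
x=X(z)=r(z_1)\Big(\cos\frac{z_2}{r_0},\ \sin\frac{z_2}{r_0}\Big),\qquad D_m=\{|z|<mr_0\}.
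\]
The map $X$ is a diffeomorphism of $D_3$ onto its image, with $X(0)=(r_0,0)$ and $DX(0)=A$. We use the same letter for a function of $x$ and for its composition with $X$. Since $rk\,\pp_r=r_0\pp_{z_1}$ and $\pp_\theta=r_0\pp_{z_2}$, we have $L=\frac{r_0^2}{r^2k}\dive_z(k\nabla_z\,\cdot\,)$. Define the smooth functions of $z_1$
\[
a=\Big(\frac{k_0}k\Big)^{1/2},\qquad b=\frac{r^2}{r_0^2\,a},\qquad q=a\,(1/a)''.
\]
The identity $\dive(a^{-2}\nabla(av))=a^{-1}\Delta v-(1/a)''v$ gives
\begin{equation}\label{conj}
L(av)=b^{-1}(\Delta_zv-qv).
\end{equation}
We also record that
\begin{equation}\label{c1}
a(0)=1,\qquad a'(0)=c_1:=\frac{hr_0}{2(h^2+r_0^2)^{3/2}},\qquad (rr')(0)=r_0k_0 .
\end{equation}

\subsection{The inverse of $L$ in $\R^2$}

\begin{prop}\label{green}
There is a linear operator $G$, defined on compactly supported $W\in L^4(\R^2)$, such that $-L(GW)=W$ and:
\begin{itemize}
\item[(a)] if $W$ is supported in $\{|x|\le R\}$, then $\|GW\|_{C^1(|x|\le R)}\le C_R\|W\|_{L^4}$;
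\item[(b)] $\int_{\R^2}W\,\pp_\theta(GW)\,dx=0$;
\item[(c)] if $W$ is supported in $X(D_1)$ then, with $\NN$ acting in the variable $z$,
\[
\big|\nabla_z\big(GW-a\,\NN[bW]\big)\big|\le C\|W\|_{L^1}\quad\mbox{in }D_1 .
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $\mathcal H$ be the space of $\phi\in H^1_{\rm loc}(\R^2)$ with $\int\rho\phi=0$ and $\langle\phi,\phi\rangle:=\int K\nabla\phi\cdot\nabla\phi<\infty$. By Poincar\'e's inequality, it is a Hilbert space which embeds continuously in $H^1$ of every disc. So there is a unique $\phi_W\in\mathcal H$ with $\langle\phi_W,\eta\rangle=\int W\eta$ for all $\eta\in\mathcal H$. Testing with $\eta-\frac1{2\pi}\int\rho\eta$, $\eta\in C_c^\infty$, we get $-L\phi_W=W-\frac\rho{2\pi}\int W$. The radial function $\Psi_0$ with $\Psi_0'=-Z/k^2$, $\Psi_0(0)=0$, solves $-L\Psi_0=\rho$. We set
\begin{equation}\label{defG}
GW=\phi_W+\frac{\Psi_0}{2\pi}\int W .
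\end{equation}
Interior $L^4$ estimates and Sobolev's embedding give (a), even in $C^{1,1/2}$.

Rotations are isometries of $\mathcal H$. By the Cauchy--Schwarz inequality, the function $t\mapsto\int W\,(\phi_W\circ R_t)=\langle\phi_W,\phi_W\circ R_t\rangle$ is therefore largest at $t=0$. Its derivative there vanishes, and this is (b) because $\Psi_0$ is radial.

For (c), take $\chi\in C_c^\infty(D_3)$ equal to $1$ on $D_2$. Let $v=\NN[bW]$, and extend $\eta=a\chi v$ by zero to the $x$-plane. By \eqref{conj},
\[
-L\eta=W-E,\qquad E=b^{-1}\big(2\nabla\chi\cdot\nabla v+v\Delta\chi-q\chi v\big).
\]
The logarithm is locally in $L^4$ and $\nabla\chi$ is supported away from $\overline{D_1}$, so $\|E\|_{L^4}\le C\|W\|_{L^1}$. Since $\eta$ has compact support, the definition of $G$ gives $G(-L\eta)=\eta-\frac1{2\pi}\int\rho\eta$. Hence $GW-\eta-GE$ is constant, and (c) follows from (a) applied to $E$.
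\end{proof}

\section{Choice of the non-linearity and of the cores}\label{sec3}

Let $B=\{|y|\le2\}$. Functions on $B$ are extended by zero when $\NN$ is applied to them. Define
\[
\NN_0[g](y)=\NN[g](y)-\NN[g](0)-\nabla\NN[g](0)\cdot y .
\]
Both $\NN$ and $\NN_0$ are bounded from $L^\infty(B)$ to $C^1(B)$, hence compact on $C(B)$.

The function $U=\NN_0[\rho]$ is radial, with $U(0)=0$ and $U'=-Z<0$. As a function of the radius it is a diffeomorphism of $(0,\infty)$ onto $(-\infty,0)$. We define $f$ by
\[
f(U(s))=\rho(s)\quad\mbox{for }s>0,\qquad f=\rho(0)\quad\mbox{on }[0,\infty).
\]
Since $\rho$ is constant near the origin, $f\in C^\infty(\R)$. Moreover
\[
U=\NN_0[f(U)],\qquad f=0\ \mbox{ on }(-\infty,U(1)],\qquad U(2)=U(1)-\log2 .
\]
In particular, if $u\in C(B)$ and $\|u-U\|_\infty<\log2$, then $u<U(1)$ and $f(u)=0$ near $\pp B$.

The following lemma, proved in the Appendix, is all the linear theory we need for the cores.

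\begin{lemma}\label{kernel}
If $\phi\in C(B)$ and $\phi=\NN_0[f'(U)\phi]$, then $\phi=0$.
\end{lemma}

\begin{prop}\label{core}
There is a continuous map $e\mapsto u[e]$, from a neighbourhood of $0$ in $C(B)$ to $C(B)$, such that $u=u[e]$ satisfies
\[
u=\NN_0[f(u)]+e,\qquad \|u-U\|_\infty\le C\|e\|_\infty .
\]
\end{prop}

\begin{proof}
The map $u\mapsto u-\NN_0[f(u)]$ is of class $C^1$ on $C(B)$ and vanishes at $U$. Its derivative at $U$ is a compact perturbation of the identity and is injective by Lemma \ref{kernel}. It is invertible by the Fredholm alternative, and the inverse function theorem applies.
\end{proof}

\section{Estimate of the error}\label{sec4}

Our parameters are $\lambda=(\bP_1,\dots,\bP_N,\mu,\nu)\in\R^{2N+2}$. Here $\mu$ is the angular speed in \eqref{2d}, and $\nu$ is an artificial radial drift which will turn out to vanish. Let $\Lambda$ be a closed ball centred at
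\[
\lambda^0=(\bP^0_1,\dots,\bP^0_N,\alpha/4,0),
\]
so small that the points $\bP_i$ are distinct for all $\lambda\in\Lambda$. Put
\begin{equation}\label{defV}
V_i(\lambda)=\big(c_1\kappa_i-\mu r_0k_0,\ -\nu\big)-\sum_{j\ne i}\kappa_j\frac{\bP_i-\bP_j}{|\bP_i-\bP_j|^2}.
\end{equation}
The balancing equations \eqref{balance} say exactly that $V_i(\lambda^0)=0$ for all $i$.

Let $u_1,\dots,u_N\in C(B)$, and assume
\begin{equation}\label{adm}
\lambda\in\Lambda,\qquad\|u_i-U\|_\infty\le1/\ell\quad\mbox{for all }i.
\end{equation}
In the $z$-plane set $p_i=\bP_i/\ell$ and $B_i=p_i+\ve B$. For small $\ve$ these discs are disjoint and lie in $D_1$. Define
\begin{equation}\label{defW}
W(p_i+\ve y)=\frac{\kappa_i\,f(u_i(y))}{\ve^2\,a(p_i)\,b(p_i)}\quad\mbox{for }y\in B,
\end{equation}
and $W=0$ elsewhere. This is a continuous function on the $x$-plane. The relative stream function is
\begin{equation}\label{defPhi}
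\Phi=GW-\ell\Big(\frac\mu2\,r^2+\nu z_2\Big)\quad\mbox{in }D_1 .
\end{equation}

\begin{prop}\label{estimate}
There is $C_0$ such that for all small $\ve$, all $\lambda,u_1,\dots,u_N$ as in \eqref{adm}, all $i$ and all $y\in B$,
\[
\Big|\nabla_z\Phi(p_i+\ve y)-\frac{\kappa_i}\ve\,\nabla\NN[f(u_i)](y)-\ell\,V_i(\lambda)\Big|\le C_0\log\ell .
\]
\end{prop}

\begin{proof}
All error terms below are uniform under \eqref{adm}. Write $bW=\sum_jg_j$ with $g_j$ supported in $B_j$, and let $v_j=\NN[g_j]$. We have $b=b(p_j)+O(\ve)$ on $B_j$, $a(p_j)=1+O(1/\ell)$ and $f(u_j)=\rho+O(1/\ell)$. Therefore
\begin{equation}\label{gj}
\ve^2g_j(p_j+\ve y)=\frac{\kappa_j}{a(p_j)}f(u_j(y))+O(\ve),\qquad\int g_j\,dz=2\pi\kappa_j+O(1/\ell).
\end{equation}
In particular $\|W\|_{L^1}=O(1)$, and Proposition \ref{green}(c) gives
\begin{equation}\label{split}
\nabla\Phi=\sum_j\big(a\nabla v_j+v_j\nabla a\big)-\ell\,(\mu rr',\nu)+O(1).
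\end{equation}
We evaluate this at $z=p_i+\ve y$. There, by \eqref{c1},
\[
a=a(p_i)+O(\ve)=1+O(1/\ell),\qquad\nabla a=(c_1,0)+O(1/\ell),\qquad rr'=r_0k_0+O(1/\ell).
\]
For $j=i$, a change of variables gives
\[
v_i(p_i+\ve y)=\frac1{2\pi}\int_B\big(\ell-\log|y-y'|\big)\,\ve^2g_i(p_i+\ve y')\,dy'.
\]
By \eqref{gj}, $v_i=\kappa_i\ell+O(1)$ and $\nabla v_i=\frac{\kappa_i}{\ve a(p_i)}\nabla\NN[f(u_i)](y)+O(1)$. Hence
\[
a\nabla v_i+v_i\nabla a=\frac{\kappa_i}\ve\nabla\NN[f(u_i)](y)+\ell\,(c_1\kappa_i,0)+O(1).
\]
For $j\ne i$ and $z'\in B_j$ we have $z-z'=(\bP_i-\bP_j)/\ell+O(\ve)$. Thus $v_j=O(\log\ell)$, and $\frac{z-z'}{|z-z'|^2}=\ell\frac{\bP_i-\bP_j}{|\bP_i-\bP_j|^2}+O(\ve\ell^2)$. Using \eqref{gj} again,
\[
a\nabla v_j+v_j\nabla a=-\ell\,\kappa_j\frac{\bP_i-\bP_j}{|\bP_i-\bP_j|^2}+O(\log\ell).
\]
Substituting these expressions in \eqref{split} proves the claim.
\end{proof}

\section{Solving the fixed point problem}\label{sec5}

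Non-degeneracy enters only through the next lemma.

\begin{lemma}\label{finite}
The restriction of $V=(V_1,\dots,V_N)$ to the affine space $\{\lambda:\sum_i\bP_i=\sum_i\bP_i^0\}$ is a diffeomorphism from a neighbourhood of $\lambda^0$ onto a neighbourhood of $0$ in $\R^{2N}$.
\end{lemma}

\begin{proof}
The affine space has dimension $2N$, so it suffices to show that the differential at $\lambda^0$ is injective. Let $(\dot\bP,\dot\mu,\dot\nu)$ lie in its kernel. The interaction terms cancel in pairs in the sum
\[
\sum_i\kappa_iV_i=\Big(c_1\sum_i\kappa_i^2,\ 0\Big)-(\mu r_0k_0,\nu)\sum_i\kappa_i ,
\]
so $\dot\mu=\dot\nu=0$. By non-degeneracy the $\dot\bP_i$ are then all equal. Their sum is zero, so they vanish.
\end{proof}

\begin{prop}\label{fixed}
For small $\ve$ there are $\lambda,u_1,\dots,u_N$ satisfying \eqref{adm}, with $|\lambda-\lambda^0|\le C\ell^{-1}\log\ell$, such that
\begin{equation}\label{consistent}
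\kappa_i\,u_i(y)=\Phi(p_i+\ve y)-\Phi(p_i)\qquad\mbox{for }y\in B,\ i=1,\dots,N .
\end{equation}
\end{prop}

\begin{proof}
Consider the set
\[
\mathcal K=\Big\{e\in C(B)^N\ :\ e_i(0)=0,\ \ {\rm Lip}(e_i)\le\frac{C_0}{|\kappa_i|}\,\ve\log\ell\ \ \mbox{for all }i\Big\}.
\]
It is convex, and compact by the Arzel\`a--Ascoli theorem. Given $e\in\mathcal K$, let $u_i=u[e_i]$ be as in Proposition \ref{core}. Then $\|u_i-U\|_\infty=O(\ve\log\ell)$. Since $\nabla\NN[f(U)](0)=0$, also $\nabla\NN[f(u_i)](0)=O(\ve\log\ell)$. We can therefore use Lemma \ref{finite} to define $\lambda$ by
\begin{equation}\label{choice}
\ell\,V_i(\lambda)=-\frac{\kappa_i}\ve\,\nabla\NN[f(u_i)](0),\qquad i=1,\dots,N,
\end{equation}
and $|\lambda-\lambda^0|\le C\ell^{-1}\log\ell$. So \eqref{adm} holds for all $e\in\mathcal K$ once $\ve$ is small. With $W$ and $\Phi$ given by \eqref{defW} and \eqref{defPhi}, set
\[
\tilde e_i(y)=\frac{\Phi(p_i+\ve y)-\Phi(p_i)}{\kappa_i}-\NN_0[f(u_i)](y).
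\]
Then $\tilde e_i(0)=0$ and, by \eqref{choice},
\[
\nabla\tilde e_i(y)=\frac\ve{\kappa_i}\Big(\nabla_z\Phi(p_i+\ve y)-\frac{\kappa_i}\ve\nabla\NN[f(u_i)](y)-\ell\,V_i(\lambda)\Big).
\]
Proposition \ref{estimate} now says that $\tilde e\in\mathcal K$.

For fixed $\ve$, the functions $u_i\in C(B)$, the parameter $\lambda$, and hence $W\in L^4$, depend continuously on $e$. By Proposition \ref{green}(a), so does $\tilde e$. Schauder's theorem states that a continuous self-map of a non-empty compact convex subset of a Banach space has a fixed point. For such a point $e=\tilde e$, the equation $u_i=\NN_0[f(u_i)]+e_i$ is \eqref{consistent}.
\end{proof}

\section{The reduced problem}\label{sec6}

Let $W,\Phi$ correspond to the solution in Proposition \ref{fixed}, and put $\Psi=GW$. By \eqref{defW} and \eqref{consistent}, on each $B_i$ we have $W=F_i(\Phi)$ for some $F_i\in C^\infty(\R)$, and $W$ vanishes near $\pp B_i$. So if $\Psi\in C^{m,1/2}_{\rm loc}(\R^2)$, then $W\in C^{m,1/2}_{\rm loc}(\R^2)$, and $-L\Psi=W$ gives $\Psi\in C^{m+2,1/2}_{\rm loc}(\R^2)$. Starting from $m=1$, we find that $W$ and $\Psi$ are smooth. In the variable $x$ we have $\nabla^\perp\Phi\cdot\nabla W=0$ on each core. Thus \eqref{2d} is reduced to the single equation $\nu=0$.

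\begin{lemma}
For small $\ve$ we have $\nu=0$.
\end{lemma}

\begin{proof}
On $B_i$, the function $W\pp_\theta\Phi$ is a constant multiple of $\pp_\theta\int_{-\infty}^{u_i}f(s)\,ds$, and the last integral vanishes near $\pp B_i$. Hence $\int W\pp_\theta\Phi\,dx=0$. Now $\pp_\theta\Phi=\pp_\theta\Psi-\ell\nu r_0$, so Proposition \ref{green}(b) gives $\nu\int W\,dx=0$. Since $\det DX(0)=k_0$ and $b(0)=1$, \eqref{gj} yields
\begin{equation}\label{mass}
\int_{X(B_i)}W\,dx=2\pi k_0\kappa_i+O(1/\ell).
\end{equation}
As $\sum_i\kappa_i\ne0$, we have $\int W\,dx\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have solved \eqref{2d} with $\mu=\alpha/4+O(\ell^{-1}\log\ell)$, and $\alpha\neq0$. Multiply $W$ and $\Psi$ by
\[
\frac\Omega\mu=\frac1{2\pi k_0}+O\Big(\frac{\log\ell}\ell\Big).
\]
The new pair $(W_\ve,\Psi_\ve)$ solves \eqref{2d} with $\Omega$ in place of $\mu$. Let $\vec\omega_\ve$ be the corresponding solution \eqref{lift}. It is smooth and defined for all times, and its velocity is bounded, as shown in the Appendix. The points
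\[
P_i:=X(p_i)=(r_0,0)+A\bP_i/\ell+O(\ell^{-2})
\]
satisfy \eqref{points}. The $i$-th core of $W_\ve$ lies within distance $C\ve$ of $P_i$, and by \eqref{mass} its integral is $\kappa_i+O(\ell^{-1}\log\ell)$. This proves the assertions on the tubes.

Finally, fix $\tau$ and $\varphi\in C_c(\R^3;\R^3)$. For $x\in\R^2$ let
\[
I(x)=\int_\R(\xi\cdot\varphi)(R_{\theta-\Omega\tau}x,\,h\theta)\,d\theta .
\]
This function is continuous. Since $\xi$ is the $\theta$-derivative of the parametrization \eqref{helix}, $I(P_i)$ is the integral of $\varphi\cdot{\bf t}_{\Gamma_i(\tau)}$ along $\Gamma_i(\tau)$. As $W_\ve$ is bounded in $L^1$, formula \eqref{lift} with $x_3=h\theta$ gives
\[
\int_{\R^3}\vec\omega_\ve(\cdot,\tau/\ell)\cdot\varphi=\int_{\R^2}W_\ve\,I=\sum_i\kappa_iI(P_i)+o(1),
\]
which is \eqref{conv}.
\end{proof}

\begin{remark}
Symmetric data give a symmetric cluster. Write $\bar y=(y_1,-y_2)$, and suppose that $\bP^0_{i^*}=\overline{\bP^0_i}$ and $\kappa_{i^*}=\kappa_i$ for an involution $i\mapsto i^*$. The maps $X$ and $G$ commute with the reflection, which sends $\nu$ to $-\nu$. By uniqueness, so do the local inverses in Proposition \ref{core} and Lemma \ref{finite}. Schauder's theorem then applies in $\{e\in\mathcal K:e_{i^*}(y)=e_i(\bar y)\}$, and gives $P_{i^*}=\overline{P_i}$ and $W_\ve$ even in $x_2$.
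\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{kernel}]
The function $f'(U)$ is smooth and vanishes outside the unit disc. So the formula $\phi=\NN_0[f'(U)\phi]$ extends $\phi$ to a smooth solution of
\[
\Delta\phi+f'(U)\phi=0\quad\mbox{in }\R^2,\qquad\phi(0)=0,\quad\nabla\phi(0)=0 .
\]
Let $\phi_m(s)$, $s=|y|$, be the coefficient of $\cos m\theta$ or of $\sin m\theta$ in its Fourier series. Then
\begin{equation}\label{ode}
\phi_m''+\frac1s\phi_m'-\frac{m^2}{s^2}\phi_m+f'(U)\phi_m=0,
\end{equation}
with $\phi_m=O(s^2)$ and $\phi_m'=O(s)$ as $s\to0$. For $m=0$, integration gives $|\phi_0'(s)|\le C\int_0^s|\phi_0|$, and $\phi_0=0$ by Gronwall's inequality.

Differentiating $\Delta U+f(U)=0$ shows that $Z=-U'>0$ solves \eqref{ode} with $m=1$. Hence $\zeta=\phi_m/Z$ satisfies
\[
(sZ^2\zeta')'=\frac{m^2-1}s\,Z^2\zeta,\qquad\mbox{with}\quad\zeta\to0,\quad sZ^2\zeta'\to0\quad\mbox{as }s\to0 .
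\]
For $m=1$ this gives $\zeta=0$ at once. For $m\ge2$, the expansion $\log|y-y'|=\log|y|-y\cdot y'/|y|^2+O(|y|^{-2})$ shows that $\phi_m=O(s^{-2})$ at infinity, since the explicit terms and the affine part of $\NN_0$ involve only the modes $0$ and $1$. As $Z=1/s$ there, $\zeta$ tends to zero at both ends of $(0,\infty)$. Its equation excludes a positive maximum and a negative minimum, so $\zeta=0$.
\end{proof}

\begin{proof}[Verification of \eqref{lift}]
Use cylindrical coordinates $(r,\theta,x_3)$, with frame ${\bf e}_r,{\bf e}_\theta,{\bf e}_3$. Evaluate $\Psi$, $W$ and their derivatives at the point with polar coordinates $(r,\theta-x_3/h+\mu\ell t)$, and set
\[
{\bf u}=\frac{\Psi_\theta}r\,{\bf e}_r-k^2\Psi_r\Big({\bf e}_\theta-\frac rh\,{\bf e}_3\Big).
\]
Using $\pp_3=-h^{-1}\pp_\theta$ on scalars and $k^2(1+r^2/h^2)=1$, we find
\[
\dive{\bf u}=0,\qquad\curl{\bf u}=-L\Psi\,\Big(\frac rh\,{\bf e}_\theta+{\bf e}_3\Big)=\frac Wh\,\xi,\qquad|{\bf u}|^2=K\nabla\Psi\cdot\nabla\Psi .
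\]
The field ${\bf u}$ is invariant under the screw motions generated by $\xi$, so $({\bf u}\cdot\nabla)\xi=(\xi\cdot\nabla){\bf u}$. The first equation in \eqref{euler} therefore reduces to
\[
0=W_t+{\bf u}\cdot\nabla W=\mu\ell\,W_\theta+\frac1r\big(\Psi_\theta W_r-\Psi_rW_\theta\big),
\]
which is the second equation in \eqref{2d}. Like every smooth divergence-free field on $\R^3$, ${\bf u}$ is the curl of a divergence-free field $\vec\psi$. Then $-\Delta\vec\psi=\vec\omega$, which is the form of \eqref{euler} used in \cite{gm}.

To see that ${\bf u}$ is bounded when $\Psi=GW$ with $W\in C_c^\infty$, we use \eqref{defG}. The velocity generated by $\Psi_0$ has modulus $Z/k$, which is bounded. The one generated by $\phi_W$ is smooth and has the same finite $L^2$ norm on every horizontal plane. Outside a cylinder it is free of curl and divergence, hence harmonic. By the mean value property it tends to zero as $r\to\infty$.
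\end{proof}

\end{document}
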